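\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref, a4wide}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\title{Nestohedra as removahedra, by uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Remo}{\mathsf{Remo}}
\newcommand{\ground}{\mathsf{S}}
\newcommand{\building}{\mathsf{B}}
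\newcommand{\nested}{\mathsf{N}}
\newcommand{\other}{\mathsf{M}}
\newcommand{\tight}{\mathsf{T}}
\newcommand{\nestedFan}{\mathcal{F}}
\newcommand{\graphG}{\mathrm{G}}
\newcommand{\Cone}{\mathbf{C}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sep}{sep}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\begin{document}

\begin{abstract}
Given a connected building set closed under intersection, keep only those inequalities of the permutahedron that are indexed by its blocks. V.~Pilaud proved that the normal fan of the resulting polytope is the nested fan. We give a short and self-contained proof of this theorem. By uncrossing, the blocks that are tight at any point of the polytope form a nested set, and since every linear functional attains its minimum, no nested set is missed. The same computation gives a numerical criterion for arbitrary connected building sets, from which we recover the characterization of the graphical case by chordful graphs.

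\medskip
\noindent
{\sc keywords.}
Building set, nested fan, nestohedron, removahedron, supermodularity, uncrossing.
\end{abstract}

\maketitle


\section{Introduction}

The facets of the \defn{permutahedron} are indexed by the proper non-empty subsets of~$[n]$. A polytope defined by only some of the corresponding inequalities is a \defn{removahedron}. The best known example is the associahedron of J.-L.~Loday~\cite{Loday}, for which one keeps the intervals of~$[n]$. The intervals form a \defn{building set}, as do the connected sets of vertices of any graph. Every building set has a \defn{nested fan}, which is the normal fan of a simple polytope called a \defn{nestohedron}~\cite{CarrDevadoss, FeichtnerSturmfels, Postnikov, Zelevinsky}. In~\cite{Pilaud}, V.~Pilaud asked when the inequalities of the permutahedron indexed by a building set define such a polytope. His main theorem states that they do if the building set is connected and closed under intersection.

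Two proofs are given in~\cite{Pilaud}. The first attaches a point to each maximal building tree, computes how this point moves under a flip, and applies a criterion of C.~Hohlweg, C.~Lange and H.~Thomas~\cite{HohlwegLangeThomas}. The second writes the polytope as a Minkowski sum of simplices, after extending a theorem of A.~Postnikov~\cite{Postnikov} to generating subsets of a building set. One can also deduce the theorem from the wall-crossing inequalities of the nested fan, obtained by A.~Zelevinsky~\cite[Sect.~6]{Zelevinsky} and studied in detail by A.~Padrol, V.~Pilaud and G.~Poullot~\cite[Sect.~3]{PadrolPilaudPoullot}. The work then lies in the description of adjacent maximal nested sets and in the wall-crossing criterion.

In this note, we prove the theorem by looking at the inequalities that are tight at an arbitrary point of the polytope. The proof needs no trees, flips, wall-crossing or Minkowski sums, and does not assume that nestohedra exist. The only result used without proof is the description of normal cones by linear programming duality.

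The ingredients are classical. Uncrossing tight sets goes back to J.~Edmonds and R.~Giles~\cite{Edmonds, EdmondsGiles}. Faces of other realizations of nestohedra have been studied through their tight inequalities, see~\cite{DosenPetric, CurienIvanovicObradovic} for the right hand sides~$3^{|B|}$ and~\cite[Thm.~1.5.13]{BuchstaberPanov} for Minkowski sums. Testing the non-faces of a fan rather than its walls is the idea behind V.~Batyrev's primitive collections~\cite{Batyrev, CoxRenesse}. Our contribution is to observe that closure under intersection is just what uncrossing requires, and that almost nothing else is needed.


\section{Preliminaries}

\subsection{Building sets and nested fans}

Let~$\ground$ be a non-empty finite set. For~$R \subseteq \ground$ and~$\x \in \R^\ground$, we write~$\x(R) := \sum_{r \in R} x_r$. We denote by~$\one_R$ the characteristic vector of~$R$, and by~$\bar\one_R$ its orthogonal projection to~$\one_\ground^\perp$. For a family~$\other$ of subsets of~$\ground$, we let~$\Cone(\other) := \cone\set{\bar\one_M}{M \in \other}$.

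\begin{definition}
A \defn{connected building set} on~$\ground$ is a family~$\building$ of non-empty subsets of~$\ground$, called \defn{blocks}, which contains~$\ground$ and all singletons, and in which the union of two intersecting blocks is a block. It is \defn{closed under intersection} if the intersection of two intersecting blocks is a block as well.
\end{definition}

From now on, $\building$ is a connected building set. Two blocks \defn{cross} if they intersect and neither contains the other. The \defn{components} of a set~$R \subseteq \ground$ are the maximal blocks contained in~$R$. They form a partition~$\kappa(R)$ of~$R$.

\begin{definition}
A family~$\nested \subseteq \building \ssm \{\ground\}$ is \defn{nested} if
\begin{enumerate}[(N1)]
\item no two of its members cross, and
\item no union of two or more pairwise disjoint members is a block.
\end{enumerate}
The \defn{nested fan}~$\nestedFan(\building)$ is the collection of the cones~$\Cone(\nested)$ for all nested sets~$\nested$.
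\end{definition}

Subsets of nested sets are nested. The next lemma is part of the standard fact that~$\nestedFan(\building)$ is a simplicial fan. We include a proof, adapted from that of~\cite[Thm.~5.1]{Zelevinsky}.

\begin{lemma}
\label{lem:fan}
Let~$\nested$ and~$\other$ be nested sets.
\begin{enumerate}[(i)]
\item The vectors~$\bar\one_N$ for~$N \in \nested$ are linearly independent.
\item If~$\sum_{N \in \nested} \bar\one_N$ lies in~$\Cone(\other)$, then~$\nested \subseteq \other$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal members of a nested set are the components of its union. Indeed, they are disjoint by~(N1), and if a block contained in their union met several of them, then the union of those it meets would be a block, contradicting~(N2). In particular, a nested set never covers~$\ground$.

Both statements follow if we show that a relation~$\sum_B \alpha_B \bar\one_B = 0$ is trivial whenever the families~$\nested^+ := \set{B}{\alpha_B > 0}$ and~$\nested^- := \set{B}{\alpha_B < 0}$ are nested. The vectors~$\sum_{B \in \nested^+} |\alpha_B| \one_B$ and~$\sum_{B \in \nested^-} |\alpha_B| \one_B$ differ by a multiple of~$\one_\ground$ and both have smallest coordinate~$0$, so they are equal. Hence~$\nested^+$ and~$\nested^-$ have the same union, and thus the same maximal members. As they have no member in common, both are empty.
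\end{proof}

\subsection{Removahedra and their normal fans}

Let~$z(R) := \binom{|R|+1}{2}$ be the number of subsets of~$R$ with one or two elements. Counting these subsets gives, for all~$A, B \subseteq \ground$,
\begin{equation}
\label{eq:supermodular}
z(A \cup B) + z(A \cap B) - z(A) - z(B) = |A \ssm B| \cdot |B \ssm A|.
\end{equation}
In particular, $z(A \cup B) > z(A) + z(B)$ when~$A$ and~$B$ are disjoint and non-empty.

\begin{definition}
In the hyperplane~$\HH := \set{\x \in \R^\ground}{\x(\ground) = z(\ground)}$, the \defn{permutahedron}~$\Perm(\ground)$ is defined by the inequalities~$\x(R) \ge z(R)$ for all~$R \subseteq \ground$. The \defn{removahedron} of~$\building$ is
\[
\Remo(\building) := \set{\x \in \HH}{\x(B) \ge z(B) \text{ for all } B \in \building}.
\]
The set of \defn{tight blocks} at a point~$\x \in \Remo(\building)$ is~$\tight(\x) := \set{B \in \building \ssm \{\ground\}}{\x(B) = z(B)}$.
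\end{definition}

Note that~$\Remo(\building)$ is a non-empty polytope: it contains~$\Perm(\ground)$, and the inequalities~$x_s \ge 1$ bound it in~$\HH$. We work with inner normal cones. By linear programming duality, a vector of~$\one_\ground^\perp$, seen as a linear functional on~$\Remo(\building)$, is minimized at~$\x$ if and only if it lies in~$\Cone(\tight(\x))$. The \defn{normal fan} of~$\Remo(\building)$ thus consists of the cones~$\Cone(\tight(\x))$ for~$\x \in \Remo(\building)$. Like any fan, it contains all faces of its cones. See~\cite[Lect.~1 and~7]{Ziegler} for background.

\subsection{Results}

Our purpose is to give a simple proof of the main theorem of~\cite{Pilaud}.

\begin{theorem}[\cite{Pilaud}]
\label{theo:main}
For every connected building set~$\building$ closed under intersection, $\Remo(\building)$ is a simple polytope with normal fan~$\nestedFan(\building)$.
\end{theorem}

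This is done in Section~\ref{sec:uncrossing}. Section~\ref{sec:arbitrary}, on which the proof does not depend, shows that the same argument decides the question for all connected building sets. For~$R \subseteq \ground$, let
\[
\sep(R) := z(R) - \sum_{K \in \kappa(R)} z(K)
\]
be the number of unordered pairs of elements of~$R$ that lie in distinct components of~$R$.

\begin{theorem}
\label{theo:criterion}
For a connected building set~$\building$, the normal fan of~$\Remo(\building)$ is~$\nestedFan(\building)$ if and only if
\[
|A \ssm B| \cdot |B \ssm A| > \sep(A \cap B) \qquad \text{for all crossing blocks } A, B.
\]
\end{theorem}

An equivalent condition, phrased in terms of flips of building trees, appears in~\cite{Pilaud}. Theorem~\ref{theo:criterion} can also be extracted from the description of the type cone in~\cite[Sect.~3.4]{PadrolPilaudPoullot}.

For a connected graph~$\graphG$ on~$\ground$, let~$\building\graphG$ be the building set of all non-empty sets of vertices inducing a connected subgraph. The graph~$\graphG$ is \defn{chordful} if the vertices of each of its cycles are pairwise adjacent. We recover the following characterization.

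\begin{theorem}[\cite{Pilaud}]
\label{theo:chordful}
A connected graph~$\graphG$ is chordful if and only if~$\Remo(\building\graphG)$ has normal fan~$\nestedFan(\building\graphG)$.
\end{theorem}

Finally, \cite{Pilaud} contains a variant of Theorem~\ref{theo:main} in which closure under intersection is only required of exchangeable blocks. We show in Proposition~\ref{prop:exchangeable} that the two hypotheses are equivalent, so this variant is covered too.


\section{Uncrossing tight blocks}
\label{sec:uncrossing}

Theorem~\ref{theo:main} is the conjunction of the following two lemmas.

\begin{lemma}
\label{lem:tight}
If~$\building$ is closed under intersection, then~$\tight(\x)$ is nested for every~$\x \in \Remo(\building)$.
\end{lemma}

\begin{proof}
If~$A, B \in \tight(\x)$ cross, then~$A \cup B$ and~$A \cap B$ are blocks, and~\eqref{eq:supermodular} gives the contradiction
\[
z(A) + z(B) = \x(A) + \x(B) = \x(A \cup B) + \x(A \cap B) \ge z(A \cup B) + z(A \cap B) > z(A) + z(B).
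\]
This proves~(N1). For~(N2), let~$U$ be the union of~$k \ge 2$ pairwise disjoint blocks~$B_1, \dots, B_k$ of~$\tight(\x)$. Then~$\x(U) = z(B_1) + \dots + z(B_k) < z(U)$, so~$U$ is not a block.
\end{proof}

\begin{lemma}
\label{lem:complete}
Suppose that~$\tight(\x)$ is nested for every~$\x \in \Remo(\building)$. Then each nested set is contained in some~$\tight(\x)$, and~$\Remo(\building)$ is a simple polytope with normal fan~$\nestedFan(\building)$.
\end{lemma}

\begin{proof}
Each normal cone~$\Cone(\tight(\x))$ belongs to~$\nestedFan(\building)$ and is simplicial by Lemma~\ref{lem:fan}\,(i), so the polytope is simple. Conversely, let~$\nested$ be nested. The functional~$\sum_{N \in \nested} \bar\one_N$ attains its minimum over~$\Remo(\building)$ at some point~$\x$, and therefore lies in~$\Cone(\tight(\x))$. Lemma~\ref{lem:fan}\,(ii) gives~$\nested \subseteq \tight(\x)$. Thus~$\Cone(\nested)$ is a face of the simplicial cone~$\Cone(\tight(\x))$, and belongs to the normal fan.
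\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\begin{remark}
Apart from the non-emptiness of~$\Remo(\building)$, we only used that~$z(\varnothing) = 0$ and that the left hand side of~\eqref{eq:supermodular} is positive for incomparable~$A$ and~$B$. Theorem~\ref{theo:main} therefore remains true when~$\Perm(\ground)$ is replaced by any polytope with the same normal fan, since the right hand sides of such a polytope have these properties. The analogous statement for permutree fans is proved in~\cite{AlbertinPilaudRitter}.
\end{remark}


\section{Arbitrary building sets}
\label{sec:arbitrary}

\subsection{The criterion}

When the intersection of two crossing blocks is not a block, we uncross using its components instead.

\begin{proof}[Proof of Theorem~\ref{theo:criterion}]
For crossing blocks~$A, B$ and~$\x \in \Remo(\building)$, we obtain from~\eqref{eq:supermodular} that
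\begin{equation}
\label{eq:slack}
\begin{aligned}
\x(A) + \x(B) & = \x(A \cup B) + \sum_{K \in \kappa(A \cap B)} \x(K) \;\ge\; z(A \cup B) + \sum_{K \in \kappa(A \cap B)} z(K) \\
& = z(A) + z(B) + |A \ssm B| \cdot |B \ssm A| - \sep(A \cap B).
\end{aligned}
\end{equation}
If the condition of the theorem holds, then~$A$ and~$B$ are not both tight, so~$\tight(\x)$ satisfies~(N1). The proof of~(N2) in Lemma~\ref{lem:tight} did not use closure under intersection, and Lemma~\ref{lem:complete} applies.

Suppose now that the normal fan is~$\nestedFan(\building)$. Each cone~$\Cone(\tight(\x))$ then equals~$\Cone(\other)$ for some nested set~$\other$. Applying Lemma~\ref{lem:fan}\,(ii) to the nested sets with one member gives~$\tight(\x) \subseteq \other$, so all~$\tight(\x)$ are nested. Let~$A, B$ be crossing blocks. The components of~$A \cap B$, together with~$A \cup B$ unless it equals~$\ground$, form a nested set. By Lemma~\ref{lem:complete}, they are all tight at some point~$\x$, where~\eqref{eq:slack} is thus an equality. By~(N1), $A$ and~$B$ are not both tight at~$\x$. Hence~$\x(A) + \x(B) > z(A) + z(B)$, which is the required inequality.
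\end{proof}

\begin{example}
\label{exm:criterion}
Both of the following building sets are taken from~\cite{Pilaud}.
\begin{enumerate}[(i)]
\item Let~$\building$ consist of~$[5]$, its singletons, $\{1,2,3\}$ and~$\{1,3,4,5\}$. It is not closed under intersection, but its only crossing pair satisfies~$1 \cdot 2 > \sep(\{1,3\}) = 1$. So~$\Remo(\building)$ has normal fan~$\nestedFan(\building)$.
\item Let~$\graphG$ be the complete graph on~$[4]$ minus the edge~$\{1,3\}$. The condition fails for~$\{1,2,3\}$ and~$\{1,3,4\}$. Indeed, both blocks are tight at the point~$(1,4,1,4)$ of~$\Remo(\building\graphG)$.
\end{enumerate}
\end{example}

\subsection{Graphical building sets}

For graphs, the obstruction of Example~\ref{exm:criterion}\,(ii) is typical.

\begin{proof}[Proof of Theorem~\ref{theo:chordful}]
Suppose that two blocks~$A, B$ of~$\building\graphG$ have an intersection with several components, and take a shortest path in~$A$ joining two of these components. Its endpoints are not adjacent, and its inner vertices avoid~$A \cap B$, hence avoid~$B$. Joining the endpoints by a path in~$B$ yields a cycle with two non-adjacent vertices. Therefore, if~$\graphG$ is chordful, then~$\building\graphG$ is closed under intersection and Theorem~\ref{theo:main} applies.

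If~$\graphG$ is not chordful, let~$U$ be the vertex set of a shortest cycle with two non-adjacent vertices~$a, b$. We claim that~$U \ssm \{s,t\}$ has several components for some distinct~$s, t \in U$. If the cycle has no chord, take~$\{s,t\} = \{a,b\}$. Otherwise, a chord~$st$ splits it into two shorter cycles, each inducing a clique. Then~$a$ and~$b$ lie on opposite sides of the chord, so~$a, s, b, t$ is a cycle, and minimality forces~$U \ssm \{s,t\} = \{a,b\}$. This proves the claim. The blocks~$A := U \ssm \{s\}$ and~$B := U \ssm \{t\}$ cross and satisfy~$|A \ssm B| \cdot |B \ssm A| = 1 \le \sep(A \cap B)$, so we conclude by Theorem~\ref{theo:criterion}.
\end{proof}

\subsection{Exchangeable blocks}

Two distinct blocks~$A, B$ are \defn{exchangeable} if~$\nested \ssm \{A\} = \nested' \ssm \{B\}$ for some maximal nested sets~$\nested \ni A$ and~$\nested' \ni B$.

\begin{proposition}
\label{prop:exchangeable}
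If the intersection of any two exchangeable blocks is empty or a block, then~$\building$ is closed under intersection.
\end{proposition}

\begin{proof}
Call a pair of blocks bad if its intersection is neither empty nor a block. Assuming that bad pairs exist, we find an exchangeable one. Choose a bad pair~$A, B$ whose union~$U$ has minimal size and, subject to this, with~$|A| + |B|$ maximal. No block~$A'$ satisfies~$A \subsetneq A' \subsetneq U$. Otherwise~$A' \cap B$ would be a block by maximality, and~$A, A' \cap B$ would be a bad pair with a smaller union. Symmetrically, no block lies strictly between~$B$ and~$U$.

Given an ordering~$s_1, \dots, s_n$ of~$\ground$, let~$K_i$ be the component of~$\{s_1, \dots, s_i\}$ containing~$s_i$. If a union of some of the~$K_i$ is a block, then it equals the one of largest index. Hence the distinct blocks~$K_1, \dots, K_{n-1}$ form a nested set, which is maximal by Lemma~\ref{lem:fan}\,(i). Now pick~$a \in A \ssm B$ and~$b \in B \ssm A$, and order~$\ground$ starting with~$U \ssm \{a,b\}$, followed by~$a$ and then~$b$. The component of~$U \ssm \{b\}$ containing~$a$ contains~$A$, so it equals~$A$. Thus~$K_{|U|-1} = A$ and~$K_{|U|} = U$. Swapping~$a$ and~$b$ in the ordering replaces~$A$ by~$B$ and leaves all other~$K_i$ unchanged, so~$A$ and~$B$ are exchangeable.
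\end{proof}

\begin{remark}
The arXiv version of~\cite{Pilaud} presents Example~\ref{exm:criterion}\,(i) as an instance of the variant for exchangeable blocks. However, $\{1,2,3\}$ and~$\{1,3,4,5\}$ are exchangeable, since each forms a maximal nested set with~$\{1\}$, $\{3\}$ and~$\{4\}$. The conclusion drawn there is nevertheless correct, by Theorem~\ref{theo:criterion}.
\end{remark}


\end{document}
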